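\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfalpha}{\bm\alpha}
\newcommand{\bfrho}{\bm\rho}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
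\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short route from fixed points to $\mathcal W$-algebra minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fredrickson and Neitzke. The theorem matches the $\C^\times$-fixed points in a set $\cM_{K,N}$ of irregular Higgs bundles on $\CP^1$ with the representations in a minimal model of $\cW_K$, so that the regulated $L^2$ norm of the Higgs field equals $\frac1{12}(K-1-c_{\eff})$. We classify the fixed points by applying the Higgs field repeatedly to one eigenvector of one dilation. We evaluate the norm using a convexity inequality, which removes the need for decay estimates on the harmonic metric.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higgs bundles and minimal models}

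A Higgs bundle on a curve is a holomorphic vector bundle $\cE$ together with an endomorphism-valued $1$-form $\varphi$. On $\CP^1$, a single irregular pole of $\varphi$ is enough to produce interesting moduli. For coprime $K\ge2$ and $N\ge1$, Fredrickson and Neitzke \cite{FN} study the set $\cM_{K,N}$ of rank $K$ Higgs bundles whose eigenvalues are asymptotic at infinity to the branches of $z^{N/K}\de z$. The group $\C^\times$ acts on it, by scaling $\varphi$ and $z$ together.

Their main result is a bijection between the fixed points of this action and the representations in the $(K,K+N)$ minimal model of the vertex algebra $\cW_K$, under which
\begin{equation}\label{eq:main}
 \mu=\frac1{12}\left(K-1-c_{\eff}\right).
\end{equation}
Here $\mu$ is a regulated $L^2$ norm of $\varphi$ in the harmonic metric, and $c_{\eff}$ is the effective central charge. We reprove both the bijection and \eqref{eq:main}, for all $K$ and $N$ as above, in Theorem \ref{thm:main}. Nearly all the work lies in two steps, finding the fixed points and evaluating $\mu$, and we simplify both.

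\subsection{The fixed points}

The classification in \cite[Proposition 3.5]{FN} starts from a filtered version of Grothendieck's splitting theorem. It then constructs a $\C^\times$-action on the space of all splittings, and finds an invariant splitting by an Euler characteristic argument.

We use only the dilation $z\mapsto2z$. At a fixed point it acts on the sections of $\cE$, where it has an eigenvector. Repeatedly applying $\varphi$ and dividing out powers of $z$ gives a frame which splits $\cE$ and puts $\varphi$ in normal form at the same time (Proposition \ref{prop:fixed}).

\subsection{The regulated norm}

At a fixed point Hitchin's equation becomes a Toda equation for a vector function $\bfu$ of $s=\log\abs z$. Integration by parts reduces $\mu$ to boundary terms, and the difficulty is to show that infinity contributes nothing. For this, \cite[Lemma 3.13]{FN} proves that bounded solutions decay exponentially, using the maximum principle, a spectral gap and comparison with a Bessel function.

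We keep the boundary terms together as a single monotone function $E(s)$, and observe that
\[
 \left(\tfrac12\norm{\bfu}^2\right)''\ \ge\ \abs E .
\]
If $E$ did not tend to zero, $\norm{\bfu}$ would grow at least linearly in $s$, which the definition of an adapted metric rules out. We never need to know that $\bfu$ decays, or even that it is bounded.

\subsection{Earlier work}

The overall plan and the normal forms are those of \cite{FN}. That paper also records a dictionary, due to Gorsky, between the fixed points and the monomial modules of Piontkowski \cite{Pi}; our classification is close to it in spirit. The reduction to the Toda equation by symmetry is standard \cite{Ba,Mo1,FN}. The formula for $E'$ repackages the integration by parts in \cite[Proposition 4.1]{FN}, and Pohozaev identities of this kind were used for Toda equations by Guest and Lin \cite{GL}. The second derivative of $\norm{\bfu}^2$ is also where \cite[Lemma 3.13]{FN} begins. What we add is the comparison with $\abs E$, modeled on the Lagrange--Jacobi (virial) argument of classical mechanics.

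Guest and Otofuji \cite[\S5]{GO} explain the correspondence through Stokes data and recover \eqref{eq:main}. They take from \cite{FN} the list of fixed points and the value of the regulated norm, which are the two steps simplified here. For the final comparison of weights we use their argument. The correspondence has been extended to other moduli spaces and vertex algebras in \cite{FPYY,SXY}.

We quote two theorems, both also quoted in \cite{FN}: the existence and uniqueness of harmonic metrics, which is needed to define $\mu$, and the standard description of the minimal models. We use no result proved in \cite{FN}.

\section{The set \texorpdfstring{$\cM_{K,N}$}{M(K,N)}}

In this section we recall the definitions of \cite[\S2]{FN} and restate them in terms of global sections.

\subsection{Filtered bundles}

A \emph{filtered bundle} of rank $K$ on $(\CP^1,\{\infty\})$ is a locally free $\cO(*\infty)$-module $\cE$ of rank $K$, with an increasing right-continuous filtration by vector bundles $\cP_\beta\cE$, $\beta\in\R$. These agree with $\cE$ over $\C$, and $\cP_{\beta+1}\cE=z\,\cP_\beta\cE$ near $\infty$. The \emph{order} $\nu(m)$ of a nonzero section is the least $\beta$ with $m\in\cP_\beta\cE$, and $\nu(0)=-\infty$.

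Let $M$ be the space of global sections of $\cE$. Since vector bundles on $\CP^1$ are algebraic, $M$ is a free $\C[z]$-module of rank $K$, the fiber at $p\in\C$ is $M/(z-p)M$, and $(M,\nu)$ determines $\cE$. Each subspace $\{m:\nu(m)\le\beta\}=H^0(\cP_\beta\cE)$ is finite-dimensional.

Terms of different orders cannot cancel. So if the orders of nonzero sections $e_1,\dots,e_K$ are distinct mod $1$, then for all polynomials $f_i$,
\begin{equation}\label{eq:max}
 \nu\Big(\sum_i f_ie_i\Big)=\max_i\big(\deg f_i+\nu(e_i)\big).
\end{equation}
In particular such sections are independent over $\C[z]$. One writes $\cE=\bigoplus\cO(\alpha_i)$ when $M$ has a basis satisfying \eqref{eq:max} with $\nu(e_i)=-\alpha_i$. We call $\cE$ an \emph{$SL(K)$-bundle} if a generator of $\wedge^KM$ has order zero; for $\bigoplus\cO(\alpha_i)$ this says $\sum\alpha_i=0$.

\subsection{The condition at infinity}

A Higgs field has the form $\varphi=y\,\de z$, where $y$ is a traceless $\C[z]$-linear endomorphism of $M$. Near $\infty$ we use the cover $z=w^{-2K}$. Pullback to this cover multiplies orders by $2K$.

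\begin{defn}
$\cM_{K,N}$ consists of the isomorphism classes of pairs $(\cE,\varphi)$, with $\cE$ a filtered $SL(K)$-bundle, which admit a frame on the cover where the filtration is by pole order at $w=0$ and
\begin{equation}\label{eq:model}
 \varphi=D\,z^{N/K}\de z+(\text{a holomorphic $1$-form in }w),\qquad D=\diag\big(\e^{2\pi\I j/K}\big)_{j=1}^K .
\end{equation}
\end{defn}

In such a frame $y=z^{N/K}(D+O(w))$. Hence
\begin{equation}\label{eq:y}
 \nu(ym)=\nu(m)+\frac NK,\qquad y^K=z^N\big(1+O(w)\big).
\end{equation}
For $m\neq0$ the orders of $m,ym,\dots,y^{K-1}m$ are distinct mod $1$, by coprimality. So there is no proper nonzero $\varphi$-invariant subbundle, and $(\cE,\varphi)$ is stable. It is also \emph{good} in the sense of \cite{Mo1}: since $D$ has distinct eigenvalues, a holomorphic change of frame diagonalizes \eqref{eq:model}.

\section{Fixed points and their harmonic metrics}

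\subsection{The \texorpdfstring{$\C^\times$}{C*}-action}

An element $t\in\C/2\pi\I(K+N)\Z$ acts on $\cM_{K,N}$ by
\[
 (\cE,\varphi)\mapsto(\rho_t^*\cE,\e^t\rho_t^*\varphi),\qquad \rho_t(z)=\e^\tau z,\qquad \tau=-\frac{Kt}{K+N}.
\]
We have $\e^t\rho_t^*\varphi=\e^{-N\tau/K}(\rho_t^*y)\,\de z$. Thus $t$ fixes the class of $(\cE,\varphi)$ if and only if there is a $\C$-linear bijection $T:M\to M$ with
\begin{equation}\label{eq:T}
 \nu(Tm)=\nu(m),\qquad Tz=\e^{\tau}zT,\qquad Ty=\e^{N\tau/K}yT.
\end{equation}
Namely, $T$ is pullback of sections followed by the isomorphism $\rho_t^*\cE\to\cE$.

\subsection{Classification of the fixed points}

\begin{defn}
An \emph{ordered $K$-partition of $N$} is a vector $\bfb\in\Z_{\ge0}^K$ with $\sum b_i=N$. Its class $[\bfb]$ under cyclic shifts is a \emph{cyclic $K$-partition}. Reading indices mod $K$, define $\bfalpha\in\R^K$ by
\begin{equation}\label{eq:alpha}
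 \alpha_i-\alpha_{i+1}=b_i-\frac NK,\qquad\sum_i\alpha_i=0.
\end{equation}
Let $\cE_{\bfb}=\bigoplus\cO(\alpha_i)$, and let $\varphi_{\bfb}=y\,\de z$ where $ye_{i+1}=z^{b_i}e_i$.
\end{defn}

Note that $\alpha_{i+j}\equiv\alpha_i+jN/K \pmod 1$, so the $\alpha_i$ are distinct mod $1$. Summing over $0\le j<K$ shows also that $2K\alpha_i\in\Z$.

\begin{prop}\label{prop:fixed}
The fixed points in $\cM_{K,N}$ are exactly the classes $[(\cE_{\bfb},\varphi_{\bfb})]$, one for each cyclic $K$-partition $[\bfb]$ of $N$.
\end{prop}

\begin{proof}
We first check the models. On the cover, the sections $\tilde e_i=z^{\alpha_i}e_i$ form a frame in which the filtration is by pole order, and $y\tilde e_{i+1}=z^{N/K}\tilde e_i$. The cyclic shift matrix is conjugate to $D$, so \eqref{eq:model} holds. For every $\tau$ the map
\begin{equation}\label{eq:Tmodel}
 T\big(f(z)e_i\big)=\e^{-\alpha_i\tau}f(\e^\tau z)\,e_i
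\end{equation}
satisfies \eqref{eq:T}, so we have a fixed point. A cyclic shift of $\bfb$ only relabels the basis. Conversely $\cE_{\bfb}$ determines $[\bfb]$: the $-\alpha_i$ are the least values of $\nu$ in their classes mod $1$, and $\alpha_{i+1}\equiv\alpha_i+N/K$ determines their cyclic order.

Now take any fixed point, and choose $T$ as in \eqref{eq:T} with $\tau=\log2$. Call a nonzero $m\in M$ \emph{homogeneous} if
\[
 Tm=2^{\nu(m)}m.
\]
Since $T$ preserves a nonzero finite-dimensional subspace, it has an eigenvector. Multiplying $T$ by a constant, we may assume this eigenvector is homogeneous. By \eqref{eq:y} and \eqref{eq:T}, homogeneity is preserved by applying $y$, and by dividing by $z$ when that is possible. So there is a homogeneous $e_K$ with $e_K(0)\neq0$, and we can define homogeneous sections $e_{K-1},\dots,e_0$ and integers $b_i\ge0$ successively by
\[
 ye_{i+1}=z^{b_i}e_i,\qquad e_i(0)\ne0.
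\]
Put $\alpha_i=-\nu(e_i)$. Taking orders gives
\begin{equation}\label{eq:steps}
 \alpha_i-\alpha_{i+1}=b_i-\frac NK\qquad(0\le i<K).
\end{equation}
Hence $\alpha_1,\dots,\alpha_K$ are distinct mod $1$, while $\alpha_0\equiv\alpha_K$.

The vectors $e_1(0),\dots,e_K(0)$ are eigenvectors of $T$ on $M/zM$ with distinct eigenvalues $2^{-\alpha_i}$, so they are independent. The points where $e_1,\dots,e_K$ are dependent therefore form a finite subset of $\C^\times$. This set is invariant under doubling, because $T$ identifies the fiber at $2p$ with the fiber at $p$ and rescales each $e_i$. So it is empty, and $e_1,\dots,e_K$ is a basis of $M$. By \eqref{eq:max}, $\cE=\bigoplus_{i=1}^K\cO(\alpha_i)$, and so $\sum_{i=1}^K\alpha_i=0$.

It remains to identify $e_0$. The $\C$-basis $z^ne_i$ ($n\ge0$, $1\le i\le K$) diagonalizes $T$ with distinct eigenvalues $2^{n-\alpha_i}$, so $e_0$ is a multiple of one of its members. As $\alpha_0\equiv\alpha_K$ and $e_0(0)\ne0$, we get $e_0=\kappa e_K$ with $\kappa\in\C^\times$. Set $b_K=b_0$. Summing \eqref{eq:steps} gives $b_1+\dots+b_K=N$. Thus $y^K=\kappa z^N$, and \eqref{eq:y} forces $\kappa=1$. So $(\cE,\varphi)\simeq(\cE_{\bfb},\varphi_{\bfb})$.
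\end{proof}

\subsection{The Toda equation}

A hermitian metric $h$ on $\cE|_{\C}$ is \emph{adapted} if, near $\infty$, each $\cP_\beta\cE$ consists of the holomorphic sections with $\abs m_h=O(\abs z^{\beta+\epsilon})$ for all $\epsilon>0$. It is \emph{harmonic} if it is adapted and its Chern curvature satisfies Hitchin's equation $F_h+[\varphi,\varphi^{\dagger_h}]=0$.

\begin{thm}[{\cite[Theorem 2.7]{Mo1}; see \cite{BB,Mo2}}]\label{thm:harmonic}
A stable good filtered $SL(K)$-Higgs bundle on $(\CP^1,\{\infty\})$ has a harmonic metric, and any two differ by a positive constant factor.
\end{thm}

Set $s=\log\abs z$, write a prime for $\de/\de s$, and define
\begin{equation}\label{eq:V}
 a=\frac{2(K+N)}K,\qquad V(\bfu)=4\sum_{i\in\Z/K}\left(\e^{u_i-u_{i+1}}-1\right)\quad(\bfu\in\R^K).
\end{equation}

\begin{prop}\label{prop:toda}
The harmonic metric on $(\cE_{\bfb},\varphi_{\bfb})$ has the form $h=\diag\big(\abs z^{-2\alpha_i}\e^{u_i(s)}\big)$, where
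\begin{equation}\label{eq:toda}
 \bfu''=\e^{as}\,\nabla V(\bfu).
\end{equation}
Moreover $\bfu'\to2\bfalpha$ as $s\to-\infty$, and $\bfu=o(s)$ as $s\to+\infty$.
\end{prop}

\begin{proof}
For $\tau=\I\theta$ with $\theta$ real we have $\abs{\e^t}=1$, so $\rho_t^*h$ is harmonic for $\e^t\rho_t^*\varphi$. By uniqueness and \eqref{eq:Tmodel}, the entries $h_{ij}=h(e_i,e_j)$ satisfy
\[
 h_{ij}(\e^{\I\theta}z)=C_\theta\,\e^{-\I\theta(\alpha_i-\alpha_j)}\,h_{ij}(z)
\]
for some $C_\theta>0$. Taking $i=j$ and $z=0$ gives $C_\theta=1$, so $h_{ii}$ is radial. Taking $\theta=2\pi$ gives $h_{ij}=0$ for $i\ne j$. Thus $h$ has the stated form.

In the unitary frame $e_i/\sqrt{h_{ii}}$, the only nonzero entries of $y$ are the $y_{i,i+1}$, and by \eqref{eq:alpha}
\begin{equation}\label{eq:entries}
 \abs{y_{i,i+1}}^2=\abs z^{2b_i}\frac{h_{ii}}{h_{i+1,i+1}}=\abs z^{2N/K}\e^{u_i-u_{i+1}}.
\end{equation}
Hitchin's equation reads $\partial_z\partial_{\bar z}\log h_{ii}=\abs{y_{i,i+1}}^2-\abs{y_{i-1,i}}^2$. Its left side is $\frac14\e^{-2s}u_i''$, which gives \eqref{eq:toda}.

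Since $h_{ii}$ is smooth and positive at $z=0$, we have $u_i'=2\alpha_i+(\log h_{ii})'\to2\alpha_i$ as $s\to-\infty$. By \eqref{eq:toda}, $\sum u_i$ is an affine function of $s$. Its slope is $2\sum\alpha_i=0$, so it is constant. Adaptedness gives $\limsup_{s\to+\infty}u_i/s\le0$ for each $i$. Since the sum is constant, each $u_i/s$ tends to $0$.
\end{proof}

\section{The regulated norm}

In this section we evaluate, at each fixed point, the integral
\begin{equation}\label{eq:mu}
 \mu=\frac{\I}{\pi}\int_{\C}\Tr\left(\varphi\wedge\varphi^{\dagger_h}-\mathrm{Id}\,\abs z^{2N/K}\de z\wedge\de\bar z\right)
\end{equation}
introduced in \cite{FN}. Its convergence and its value both come from the next lemma.

\begin{lem}\label{lem:virial}
Let $a>0$, and let $V:\R^K\to[0,\infty)$ be any smooth convex function with $V(0)=0$. Suppose $\bfu:\R\to\R^K$ solves \eqref{eq:toda} and $\bfu=o(s)$ as $s\to+\infty$. Then the function $E=\frac12\norm{\bfu'}^2-\e^{as}V(\bfu)$ satisfies
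\[
 E(s_0)=a\int_{s_0}^\infty\e^{as}V(\bfu)\,\de s\qquad\text{for all }s_0\in\R.
\]
\end{lem}

\begin{proof}
By \eqref{eq:toda}, $E'=-a\e^{as}V(\bfu)\le0$. So $E$ has a limit $L\in[-\infty,\infty)$ at $+\infty$, and it suffices to show $L=0$. Convexity gives $\langle\bfu,\nabla V(\bfu)\rangle\ge V(\bfu)-V(0)=V(\bfu)$. Therefore
\[
 \left(\tfrac12\norm{\bfu}^2\right)''=\norm{\bfu'}^2+\e^{as}\langle\bfu,\nabla V(\bfu)\rangle\ \ge\ \norm{\bfu'}^2+\e^{as}V(\bfu)\ \ge\ \abs E.
\]
If $L\ne0$, the right side eventually exceeds some $\delta>0$. Integrating twice gives $\liminf_{s\to+\infty}\norm{\bfu}^2/s^2\ge\delta$, contradicting $\bfu=o(s)$.
\end{proof}

\begin{prop}\label{prop:mu}
For $(\cE_{\bfb},\varphi_{\bfb})$ the integral \eqref{eq:mu} converges absolutely, and
\[
 \mu=\frac K{K+N}\norm{\bfalpha}^2.
\]
\end{prop}

\begin{proof}
The function $V$ in \eqref{eq:V} is convex and vanishes at $0$. It is nonnegative because $\e^x-1\ge x$ and $\sum(u_i-u_{i+1})=0$. So Lemma \ref{lem:virial} applies to the solution in Proposition \ref{prop:toda}. By \eqref{eq:entries},
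\[
 \e^{as}V(\bfu)=4\abs z^2\left(\Tr yy^{\dagger_h}-K\abs z^{2N/K}\right).
\]
The right side tends to $0$ as $z\to0$, and $\bfu'\to2\bfalpha$, so $E(s)\to2\norm{\bfalpha}^2$ as $s\to-\infty$. Finally, $\I\,\de z\wedge\de\bar z=2\abs z^2\,\de s\wedge\de(\arg z)$. Hence the integrand of \eqref{eq:mu} is nonnegative, and
\[
 \mu=\int_{-\infty}^\infty\e^{as}V(\bfu)\,\de s=\frac{2\norm{\bfalpha}^2}a=\frac K{K+N}\norm{\bfalpha}^2.\qedhere
\]
\end{proof}

\section{The correspondence with minimal models}

\subsection{Minimal models of \texorpdfstring{$\cW_K$}{W(K)}}

We identify weights of $\mathfrak{sl}_K$ with vectors in $\R^K$ whose entries sum to zero. A dominant weight $\Lambda$ of level $\ell$ has $K$ Dynkin labels, which are nonnegative integers with sum $\ell$: the label $\ell-(\Lambda_1-\Lambda_K)$, followed by the differences $\Lambda_i-\Lambda_{i+1}$ for $1\le i<K$. The Weyl vector $\bfrho$ has all these differences equal to $1$. A representation of $\cW_K$ with central charge $c$ and Virasoro highest weight $\Delta$ has \emph{effective central charge} $c_{\eff}=c-24\Delta$.

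\begin{thm}[{\cite[(6.74)--(6.77)]{BS}; see also \cite{FKW}}]\label{thm:W}
Let $p,q\ge K$ be coprime. The representations in the $(p,q)$ minimal model of $\cW_K$ are indexed by pairs $(\Lambda^+,\Lambda^-)$ of dominant weights of levels $p-K$ and $q-K$, up to simultaneous cyclic shift of the Dynkin labels. They have
\[
 c_{\eff}=K-1-\frac{12}{pq}\,\big\|q(\Lambda^++\bfrho)-p(\Lambda^-+\bfrho)\big\|^2 .
\]
\end{thm}

Take $(p,q)=(K,K+N)$. Then $\Lambda^+=0$, and the Dynkin labels of $\Lambda^-$ form an ordered $K$-partition $\bfb$ of $N$. We write $\Lambda^-=\Lambda_{\bfb}$, so that $(\Lambda_{\bfb})_i-(\Lambda_{\bfb})_{i+1}=b_{i+1}$; this agrees with the notation of \cite{FN}. The representations are thus indexed by cyclic $K$-partitions of $N$, and
\begin{equation}\label{eq:ceff}
 c_{\eff}(\Lambda_{\bfb})=K-1-\frac{12K}{K+N}\,\Big\|\Lambda_{\bfb}-\frac NK\bfrho\Big\|^2 .
\end{equation}

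\subsection{Matching the two sides}

\begin{thm}[Fredrickson--Neitzke]\label{thm:main}
Let $K\ge2$ and $N\ge1$ be coprime. The assignment $(\cE_{\bfb},\varphi_{\bfb})\mapsto\Lambda_{\bfb}$ induces a bijection from the $\C^\times$-fixed points in $\cM_{K,N}$ to the representations in the $(K,K+N)$ minimal model of $\cW_K$. For every ordered $K$-partition $\bfb$ of $N$,
\[
 \mu\big([(\cE_{\bfb},\varphi_{\bfb})]\big)=\frac1{12}\big(K-1-c_{\eff}(\Lambda_{\bfb})\big).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:fixed} and Theorem \ref{thm:W}, both sets are indexed by the cyclic partitions $[\bfb]$. Next, as in \cite{GO}, we compare consecutive differences. The vectors
\[
 \Lambda_{\bfb}-\frac NK\bfrho\qquad\text{and}\qquad(\alpha_2,\dots,\alpha_K,\alpha_1)
\]
both have sum zero and consecutive differences $b_{i+1}-N/K$, so they are equal. Now \eqref{eq:ceff} and Proposition \ref{prop:mu} give $c_{\eff}=K-1-12\mu$.
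\end{proof}

\section{The case of \texorpdfstring{$\cM_{3,2}$}{M(3,2)}}

As a check on the normalizations, take $K=3$ and $N=2$. There are two fixed points:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 \bfb&\bfalpha&\mu&2-12\mu\\ \hline
 (2,0,0)&(\frac23,-\frac23,0)&\frac8{15}&-\frac{22}5\\
 (1,1,0)&(\frac13,0,-\frac13)&\frac2{15}&\frac25
\end{array}
\]
The $(3,5)$ minimal model of $\cW_3$ has $c=-\frac{22}5$ and $\Delta=0,-\frac15$, so the last column is $c-24\Delta$, as it should be.

\end{document}
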